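\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SM}{\mathfrak{SM}_1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title[Complex interpolation and the Banach-Saks property]{Complex interpolation and \\ the Banach-Saks property}
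\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that complex interpolation does not preserve the Banach-Saks property. More precisely, it raises the order of a Banach-Saks space or operator from $\xi$ to at most $1+\xi$, and this loss occurs for every finite $\xi$. The same holds for the passage from $X$ to $L_p(X)$.
\end{abstract}

\thanks{2020 \textit{Mathematics Subject Classification}. Primary: 46B70; Secondary: 46B03, 46E40.}
\thanks{\textit{Key words}: Complex interpolation, Banach-Saks property, Bochner spaces, Ramsey theory}

\maketitle

\section{Introduction}

The following permanence results of Calder\'on, Cwikel and Reisner, Beauzamy, and Heinrich are classical.

\begin{theorem} Let $(X_0,X_1)$ be a Banach couple, $0<\theta<1$, and $1<p<\infty$.
\begin{enumerate}[(i)]
\item \cite{Cal} If $X_0$ is reflexive, so is the complex interpolation space $[X_0,X_1]_\theta$.
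\item \cite{CR} If $X_0$ is uniformly convex, so is $[X_0,X_1]_\theta$.
\item \cite{Be1,H} If $X_0$ has the Banach-Saks property, so does the real interpolation space $(X_0,X_1)_{\theta,p}$.
\end{enumerate}
\end{theorem}

A Banach space has the \emph{Banach-Saks property} if every bounded sequence in it has a subsequence with norm convergent Ces\`aro means. This property lies between uniform convexity and reflexivity, and the real method preserves it. It is therefore natural to ask whether the complex method preserves it too. To our knowledge, this has remained open even when both endpoints have the property.

The known failures of complex interpolation do not decide the question. Garling and Montgomery-Smith \cite{GM} showed that finite cotype and the Radon-Nikodym property are not preserved. They did so by placing a quotient of a subspace of an endpoint inside the intermediate spaces, and the Banach-Saks property passes to such quotients. A counterexample to Calder\'on's problem on compact operators was recently announced in \cite{Two}, but an operator which is compact at one endpoint is always Banach-Saks on the intermediate spaces (Remark \ref{compact}). Our first result is that the answer is negative.

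\begin{theorem} There exists a couple $(X_0,X_1)$ of isometric spaces with $1$-unconditional bases and the Banach-Saks property such that $[X_0,X_1]_\theta$ fails the Banach-Saks property for every $0<\theta<1$.
\label{main0}
\end{theorem}

We also determine exactly how much can be lost. For this we use the Schreier families $\cS_\xi$ of \cite{AA}, recalled in Section \ref{comb}. For $1\leqslant \xi<\omega_1$, a bounded sequence $(x_n)$ is called an \emph{$\ell_1^\xi$-spreading model} if for some $c>0$,
\begin{equation}\label{lower}
\Bigl\|\sum_{n\in E}a_nx_n\Bigr\|\geqslant c\sum_{n\in E}|a_n|
\end{equation}
for all $E\in\cS_\xi$ and all scalars $(a_n)_{n\in E}$. Following Beanland and Causey \cite{BC}, we write $T\in\SM^\xi$ if the operator $T$ maps no bounded sequence to an $\ell_1^\xi$-spreading model. We call $T$ \emph{$\xi$-Banach-Saks} if it is weakly compact and belongs to $\SM^\xi$, and a space is $\xi$-Banach-Saks if its identity is. By \cite{Be2}, the case $\xi=1$ is the usual Banach-Saks property. For larger $\xi$, the Ces\`aro means are replaced by the repeated averages of order $\xi$ of Argyros, Mercourakis, and Tsarpalias \cite{AMT}. Every separable, reflexive space is $\xi$-Banach-Saks for some $\xi$ \cite{AMT}.

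\begin{theorem} Fix $1\leqslant\xi<\omega_1$ and $0<\theta<1$, and let $T:(X_0,X_1)\to(Y_0,Y_1)$ be an operator between Banach couples. If $T:X_0\to Y_0$ is $\xi$-Banach-Saks (resp.\ lies in $\SM^\xi$), then $T:[X_0,X_1]_\theta\to[Y_0,Y_1]_\theta$ is $(1+\xi)$-Banach-Saks (resp.\ lies in $\SM^{1+\xi}$).
\label{main1}
\end{theorem}

We deduce this from a result on Bochner spaces, all of which are taken over a probability space. Aldous \cite{Al} showed that $L_2(c_0)$ fails the weak Banach-Saks property. Bourgain (see \cite{Ce}) and Schachermayer \cite{Sch} found Banach-Saks spaces $X$ for which $L_2(X)$ is not Banach-Saks. The next theorem says that in all such examples only one order is lost.

\begin{theorem} Fix $1\leqslant\xi<\omega_1$ and $1<p<\infty$. If $T:X\to Y$ is $\xi$-Banach-Saks (resp.\ lies in $\SM^\xi$), then the induced operator $T:L_p(X)\to L_p(Y)$ is $(1+\xi)$-Banach-Saks (resp.\ lies in $\SM^{1+\xi}$).
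\label{main2}
\end{theorem}

If $\xi$ is infinite, then $1+\xi=\xi$ and nothing is lost. If $\xi$ is finite, both theorems are sharp by the following result, the case $k=1$ of which contains Theorem \ref{main0}.

\begin{theorem} For every $k\in\nn$, there exists a couple $(X_0,X_1)$ of isometric, $k$-Banach-Saks spaces with $1$-unconditional bases such that each of the spaces $[X_0,X_1]_\theta$, $0<\theta<1$, and $L_p([0,1];X_0)$, $1<p<\infty$, contains an $\ell_1^k$-spreading model.
\label{main3}
\end{theorem}

\begin{corollary} For $1\leqslant\xi<\omega_1$, $0<\theta<1$, and $1<p<\infty$, the following are equivalent.
\begin{enumerate}
\item $[X_0,X_1]_\theta$ is $\xi$-Banach-Saks whenever $X_0$ is.
\item $[X_0,X_1]_\theta$ is $\xi$-Banach-Saks whenever both $X_0$ and $X_1$ are.
\item $L_p(X)$ is $\xi$-Banach-Saks whenever $X$ is.
\item $\xi$ is infinite.
\end{enumerate}
\end{corollary}

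Bourgain showed that Koml\'os's theorem on almost everywhere convergence of Ces\`aro means holds in $L_1(X)$ precisely when $L_2(X)$ is Banach-Saks (see \cite{Ce}), so it fails for some Banach-Saks spaces $X$. We obtain a substitute which holds for all of them, with averages of order two. Below, $\mathbb{S}^\zeta_{N,n}$ is the $n^{th}$ repeated average of order $\zeta$ on the infinite set $N$.

\begin{corollary} Let $X$ be $\xi$-Banach-Saks and let $(f_i)$ be bounded in $L_1(X)$. There exist $f\in L_1(X)$ and an infinite $M\subset\nn$ such that for every infinite $N\subset M$, $\lim_n\sum_i\mathbb{S}^{1+\xi}_{N,n}(i)f_i=f$ almost everywhere.
\label{komlos}
\end{corollary}

\section{Calder\'on's inequality}\label{cald}

All spaces are complex. For a Banach couple $(X_0,X_1)$, let $\mathscr{H}(X_0,X_1)$ be the space of bounded, continuous functions $f:\{0\leqslant \mathrm{Re}\,z\leqslant1\}\to X_0+X_1$, analytic in the open strip, such that $t\mapsto f(j+it)$ is bounded and continuous into $X_j$ for $j=0,1$. It is normed by $\|f\|=\max_j\sup_t\|f(j+it)\|_{X_j}$. The space $[X_0,X_1]_\theta$ consists of the values $f(\theta)$, with the quotient norm $\|\cdot\|_\theta$. One obtains the same normed space by requiring the functions to vanish at infinity.

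We use Calder\'on's inequality (\cite{Cal}, \cite[Lemma 4.3.2]{BL}). For each $0<\theta<1$, there are probability measures $\mu_0,\mu_1$ on $\rr$ such that for every couple and every $f\in\mathscr{H}(X_0,X_1)$,
\begin{equation}\label{calderon}
\|f(\theta)\|_\theta\leqslant\Bigl(\int\|f(it)\|_{X_0}\,d\mu_0(t)\Bigr)^{1-\theta}\Bigl(\int\|f(1+it)\|_{X_1}\,d\mu_1(t)\Bigr)^{\theta}.
\end{equation}
These are the normalized harmonic measures of the two edges of the strip. Their densities are bounded by a multiple of $e^{-\pi|t|}$. Hence there is a constant $C_\theta$ such that for every measurable $\Phi\geqslant0$ of period $1$,
\begin{equation}\label{periodic}
\int\Phi\,d\mu_j\leqslant C_\theta\int_0^1\Phi(t)\,dt\qquad(j=0,1).
\end{equation}

Let us describe the obstruction which governs both our positive and our negative results. The real method involves only countably many copies of $X_0$, and one can diagonalize over them. In \eqref{calderon} there is a copy of $X_0$ for each $t\in\rr$. Given functions $f_n$, each $t$ has its own subsequence along which $(f_n(it))$ is well behaved, and it may happen that no subsequence serves a set of positive measure. For a model, let $u_1(t),u_2(t),\ldots$ be independent, uniformly distributed points of the circle. For each $t$ some subsequence converges, but every fixed subsequence diverges almost surely. We build this behavior into a Banach couple in Section \ref{examples}.

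The model also shows what can be saved. Fix very long, successive blocks of integers $J_1,J_2,\ldots$. Given $t$, choose a point $u$ of the circle at random, and then choose $\nu_i\in J_i$ at random among those $n$ for which $u_n(t)$ is close to $u$. The sequence $(u_{\nu_i}(t))$ converges, while each $\nu_i$ is almost uniformly distributed on $J_i$. Taking expectations replaces the index $\nu_i$, which depends on $t$, by the average over $J_i$, which does not. This one additional layer of averaging, performed before all the others, accounts for the ordinal $1+\xi$. In Section \ref{random} we prove that such indices can be chosen in general.

\section{Interpolation and Bochner spaces}

We now deduce Theorem \ref{main1} from Theorem \ref{main2}. Assume that $\|T:X_1\to Y_1\|\leqslant1$. Let $(x_n)$ be a sequence in the open unit ball of $[X_0,X_1]_\theta$. Write $x_n=f_n(\theta)$ with $\|f_n\|\leqslant1$, and put $g_n(t)=f_n(it)$. Then $(g_n)$ is bounded in $L_2(\mu_0;X_0)$. By \eqref{calderon}, for finitely supported scalars with $\sum|a_n|\leqslant1$,
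\begin{equation}\label{transfer}
\Bigl\|\sum a_nTx_n\Bigr\|_\theta\leqslant\Bigl\|\sum a_nTg_n\Bigr\|_{L_2(\mu_0;Y_0)}^{1-\theta}.
\end{equation}
Thus if $(Tx_n)$ is an $\ell_1^{1+\xi}$-spreading model, so is $(Tg_n)$. Theorem \ref{main2} rules this out when $T:X_0\to Y_0$ lies in $\SM^\xi$.

Suppose that $T:X_0\to Y_0$ is also weakly compact. Then $(Tg_n)$ has a weakly convergent subsequence, and so a norm convergent convex block sequence. By \eqref{transfer}, the corresponding convex block sequence of $(Tx_n)$ is Cauchy. By James's criterion \cite{J}, if an operator is not weakly compact, the image of the open unit ball contains a sequence $(y_n)$ with $\inf_n\mathrm{dist}(\mathrm{co}\{y_i:i\leqslant n\},\mathrm{co}\{y_i:i>n\})>0$. Such a sequence has no Cauchy convex block sequence. Therefore the interpolated operator is weakly compact, and Theorem \ref{main1} follows.

\begin{rem} Suppose $T:X_0\to Y_0$ is compact. After an embedding of $Y_0$ into some $\ell_\infty(I)$, $T$ is a limit of finite rank operators. Its extension to $L_2$ is then a limit of operators which factor through Hilbert space, and so is Banach-Saks. The argument above shows that the interpolated operator is Banach-Saks.
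\label{compact}
\end{rem}

\section{Combinatorics}\label{comb}

We list subsets of $\nn$ in increasing order, and write $E<F$ if every member of $E$ is less than every member of $F$. For an infinite $M\subset\nn$, $[M]$ is the set of its infinite subsets, $M(n)$ is its $n^{th}$ member, and $M(E)=\{M(n):n\in E\}$. A \emph{spread} of $\{m_1<\ldots<m_r\}$ is a set $\{n_1<\ldots<n_r\}$ with $n_i\geqslant m_i$ for all $i$. A family of finite subsets of $\nn$ is \emph{regular} if it is closed under subsets and spreads and is compact in $2^\nn$. Its \emph{rank} is its Cantor-Bendixson index. A finite union of regular families is regular, and its rank is the largest of their ranks. We put
$$\cF(M)=\{M(E):E\in\cF\},\qquad \cF(M^{-1})=\{E:M(E)\in\cF\},$$
$$\cF[\cG]=\{\varnothing\}\cup\Bigl\{\bigcup_{i=1}^rE_i: E_1<\ldots<E_r,\ \varnothing\neq E_i\in\cG,\ \{\min E_i:i\leqslant r\}\in\cF\Bigr\}.$$
Let $\cA_r=\{E:|E|\leqslant r\}$. The Schreier families are given by $\cS_0=\cA_1$, $\cS_1=\{\varnothing\}\cup\{E:|E|\leqslant\min E\}$, and $\cS_{\xi+1}=\cS_1[\cS_\xi]$. For a limit ordinal $\xi$, one fixes $\xi_k\uparrow\xi$ in the standard way (see \cite{CN}) and lets $\cS_\xi$ consist of $\varnothing$ and those $E$ which lie in $\cS_{\xi_k}$ for some $k\leqslant\min E$. The following facts can be found in \cite[Section 3]{Con} and \cite[Section 2]{CN}.

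\begin{proposition} Let $\cF,\cG$ be regular, with ranks $\beta+1$ and $\alpha+1$, respectively.
\begin{enumerate}[(i)]
\item $\cA_r$ and $\cS_\xi$ are regular, with ranks $r+1$ and $\omega^\xi+1$.
\item $\cF[\cG]$ is regular with rank $\alpha\beta+1$.
\item For $M\in[\nn]$, $\cF(M^{-1})$ is regular with rank $\beta+1$.
\item If $\beta\leqslant\alpha$, then $\cF(M)\subset\cG$ for some $M\in[\nn]$.
\end{enumerate}
\label{reg}
\end{proposition}

\begin{rem} If \eqref{lower} holds for all $E$ in a regular family $\cG$, the same is true for every subsequence. By (iv), if $\cF$ is regular and $\rank(\cF)\leqslant\rank(\cG)$, then some subsequence satisfies \eqref{lower} for all $E\in\cF$, with the same $c$. For $\xi\geqslant1$ and $r\in\nn$ we have $r\omega^\xi=\omega^\xi$. Hence $\cS_\xi[\cA_r]$ has the same rank as $\cS_\xi$, and $\cS_\xi[\cA_2[\cS_1]]$ has the same rank as $\cS_{1+\xi}$.
\label{change}
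\end{rem}

For $N\in[\nn]$, the repeated averages $\mathbb{S}^\xi_{N,1},\mathbb{S}^\xi_{N,2},\ldots$ of \cite{AMT} are probability measures whose supports are successive subsets of $N$ belonging to $\cS_\xi$. We need two consequences of their theory, for which we refer to \cite{AMT} and \cite[Section 4]{CN}. The second is used only for Corollary \ref{komlos}.

\begin{theorem} Fix $1\leqslant\xi<\omega_1$.
\begin{enumerate}[(i)]
\item If $\cG$ is regular, $\rank(\cG)<\omega^\xi$, and $\ee>0$, there is a probability measure $\alpha=(\alpha_i)$ on $\nn$ with $\supp\alpha\in\cS_\xi$ such that $\alpha(G)<\ee$ for all $G\in\cG$.
\item If $(x_i)_{i\in L}$ is weakly null and none of its subsequences is an $\ell_1^\xi$-spreading model, there is $M\in[L]$ such that $\|\sum_i\mathbb{S}^\xi_{N,n}(i)x_i\|\leqslant2^{-n}$ for all $N\in[M]$ and $n\in\nn$.
\end{enumerate}
\label{averages}
\end{theorem}

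\section{Random trees}\label{random}

Let $(\Omega,\Sigma,\PP)$ be a probability space. A \emph{random tree} assigns to each $\tau\in\Omega$ a family $\cT_\tau$ of finite subsets of $\nn$, closed under initial segments, such that $\{\tau:s\in\cT_\tau\}\in\Sigma$ for each finite $s$. An \emph{extension} of $\Omega$ is its product with another probability space. We regard $\Sigma$ as a sub-$\sigma$-algebra of any extension, and continue to write $\tau$ for the first coordinate.

Ramsey problems for arbitrary random graphs were studied by Erd\H{o}s and Hajnal and by Fremlin and Talagrand \cite{FT}. L\'opez-Abad, Ruiz, and Tradacete \cite{LRT} connected them with Banach-Saks sets. We need a result in which the homogeneous set is also equidistributed.

\begin{theorem} Fix $1\leqslant\xi<\omega_1$ and $\ee>0$. Let $(\cT_\tau)$ be a random tree such that $\cS_\xi(M)\not\subset\cT_\tau$ for all $\tau\in\Omega$ and $M\in[\nn]$. Then there exist a regular family $\cG$ with $\rank(\cG)<\omega^\xi$, non-empty sets $J_1<J_2<\ldots$ in $\cS_1$, and random variables $\nu_i\in J_i$ on an extension of $\Omega$ such that
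\begin{enumerate}[(i)]
\item $\EE\sum_{n\in J_i}\bigl|\PP(\nu_i=n\mid\Sigma)-|J_i|^{-1}\bigr|<\ee$ for every $i$,
\item outside an event of probability less than $\ee$, every member of $\cT_\tau$ which is contained in $\{\nu_1,\nu_2,\ldots\}$ belongs to $\cG$.
\end{enumerate}
\label{ramsey}
\end{theorem}

We first fix some notation. Let $\cG_k=\cA_k[\cS_\zeta]$ if $\xi=\zeta+1$, and $\cG_k=\cS_{\xi_k}$ if $\xi$ is a limit. Each $\cG_k$ is regular with rank less than $\omega^\xi$, and each non-empty $E\in\cS_\xi$ lies in $\cG_k$ for some $k\leqslant\min E$. When $s<\{n\}$, we write $s\smallfrown n$ for $s\cup\{n\}$.

Let $\Lambda=\{(k,s):k\in\nn,\ s\in\cG_k\}$. No $\cG_k$ has an infinite branch. We can therefore enumerate $\Lambda$ as $(\lambda_\beta)_{\beta<\beta_0}$, with $\beta_0$ a countable ordinal, so that $(k,s\smallfrown n)$ comes before $(k,s)$ whenever both lie in $\Lambda$. Let $\Omega'=\Omega\times[0,1]^\Lambda$, with independent, uniform coordinates $t_\lambda$. Let $\Sigma_\beta$ be generated by $\Sigma$ and the $t_{\lambda_\gamma}$, $\gamma<\beta$.

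For finite $s\notin\cG_k$, let $B_{k,s}$ be the event that $s\in\cT_\tau$. The events $B_\lambda=B_{k,s}$ for $\lambda=(k,s)\in\Lambda$ will be chosen below. Given these, put
$$\Delta_{\lambda,n}=B_{k,s}\,\triangle\,B_{k,s\smallfrown n}$$
if $s<\{n\}$, and $\Delta_{\lambda,n}=\varnothing$ otherwise.

Fix a free ultrafilter on $\nn$, and let $\Lim$ denote the weak limit in $L_2(\Omega')$ along it. For finite $H\subset\Lambda$ and $\delta>0$, an \emph{$(H,\delta)$-weight} is a uniformly bounded sequence $(w_n)$ of non-negative random variables on $\Omega'$ such that
\begin{enumerate}[(a)]
\item $\EE(w_n\mid\Sigma)\leqslant1$ for all $n$,
\item $w_n=0$ on $\Delta_{\lambda,n}$ for all $\lambda\in H$ and all $n$,
\item $\|\Lim w_n-1\|_1<\delta$.
\end{enumerate}
The $(H,\delta)$-weights form a convex set.

\begin{lemma} The events $B_\lambda$, $\lambda\in\Lambda$, can be chosen so that an $(H,\delta)$-weight exists for every finite $H\subset\Lambda$ and every $\delta>0$.
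\label{weights}
\end{lemma}

\begin{proof} We choose $B_{\lambda_\beta}\in\Sigma_{\beta+1}$ recursively, maintaining the following statement for $\beta\leqslant\beta_0$: for all finite $H\subset\{\lambda_\gamma:\gamma<\beta\}$ and all $\delta>0$, there is a $\Sigma_\beta$-measurable $(H,\delta)$-weight. For $\beta=0$ we take $w_n=1$. At a limit ordinal there is nothing to do, because $H$ is finite.

Assume the statement for $\beta<\beta_0$, and let $\lambda=\lambda_\beta=(k,s)$. Put $C_n=B_{k,s\smallfrown n}$ if $s<\{n\}$, and $C_n=\varnothing$ otherwise. By the choice of the enumeration, these events are already defined and lie in $\Sigma_\beta$. For $H,\delta$ as above, let $K(H,\delta)$ be the set of $\Sigma_\beta$-measurable $\pi:\Omega'\to[0,1]$ such that
$$\|\Lim w_n1_{C_n}-\pi\|_1<\delta$$
for some $\Sigma_\beta$-measurable $(H,\delta)$-weight $(w_n)$. This set is convex. It is non-empty, since for any such weight we have $0\leqslant\Lim w_n1_{C_n}\leqslant\Lim w_n$, so that $\min\{1,\Lim w_n1_{C_n}\}\in K(H,\delta)$ by (c). It shrinks as $H$ grows and $\delta$ decreases. The norm closures of the sets $K(H,\delta)$ in $L_2(\Sigma_\beta)$ are therefore weakly compact and have the finite intersection property. Fix $\pi$ in their intersection, and define
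$$B=B_\lambda=\{t_\lambda\leqslant\pi\},$$
so that $\PP(B\mid\Sigma_\beta)=\pi$.

Given $H$ and $\delta$, choose a $\Sigma_\beta$-measurable $(H,\delta)$-weight $(w_n)$ for which $u=\Lim w_n1_{C_n}$ satisfies $\|u-\pi\|_1<2\delta$. Then $v=\Lim w_n1_{C_n^c}$ satisfies $\|v-(1-\pi)\|_1<3\delta$. Put $\pi_1=\max\{\pi,\delta\}$, $\pi_0=\max\{1-\pi,\delta\}$, and
$$w_n'=w_n\Bigl(\frac{1_{C_n\cap B}}{\pi_1}+\frac{1_{C_n^c\cap B^c}}{\pi_0}\Bigr).$$
This sequence is uniformly bounded and $\Sigma_{\beta+1}$-measurable. It satisfies (a), because $\EE(w_n'\mid\Sigma_\beta)\leqslant w_n$. It satisfies (b) for $H\cup\{\lambda\}$, because $w_n'$ vanishes on $C_n\triangle B$ and wherever $w_n$ does. Finally, $\Lim w_n'=u1_B/\pi_1+v1_{B^c}/\pi_0$. Conditioning on $\Sigma_\beta$, we obtain
$$\|\Lim w_n'-1\|_1=\EE\Bigl(\frac{\pi}{\pi_1}|u-\pi_1|\Bigr)+\EE\Bigl(\frac{1-\pi}{\pi_0}|v-\pi_0|\Bigr)<3\delta+4\delta.$$
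Thus $(w_n')$ is an $(H\cup\{\lambda\},7\delta)$-weight. Since $\delta$ was arbitrary, the statement holds for $\beta+1$.
\end{proof}

We fix events as in Lemma \ref{weights}.

\begin{lemma} $\PP\bigl(\bigcap_kB_{k,\varnothing}\bigr)=0$.
\label{roots}
\end{lemma}

\begin{proof} For finite $H\subset\Lambda$, let $Z_H$ be the set of points which lie in $\bigcup_{\lambda\in H}\Delta_{\lambda,n}$ for all but finitely many $n$. If $(w_n)$ is an $(H,\delta)$-weight, then $w_n\to0$ boundedly on $Z_H$. Hence $\Lim w_n=0$ almost surely on $Z_H$, and $\PP(Z_H)<\delta$ by (c). Thus each $Z_H$ is null.

Suppose a point $\tau'\in\Omega'$, with first coordinate $\tau$, lies in every $B_{k,\varnothing}$ and in no $Z_H$. We can choose $M(1)<M(2)<\ldots$ recursively so that $\tau'\notin\Delta_{(k,s),M(i)}$ whenever $k\leqslant i$, $s\in\cG_k$, and $s\subset\{M(1),\ldots,M(i-1)\}$.

Let $\varnothing\neq E\in\cS_\xi$, and fix $k\leqslant\min E$ with $E\in\cG_k$. Then $M(E)\in\cG_k$. Append larger members of $M$ to $M(E)$, one at a time, until a set $s'\notin\cG_k$ is first reached. All members of $s'$ have the form $M(i)$ with $i\geqslant k$. Starting from $\tau'\in B_{k,\varnothing}$, we see by induction that $\tau'\in B_{k,s}$ for every initial segment $s$ of $s'$. In particular $s'\in\cT_\tau$, and so $M(E)\in\cT_\tau$. This gives $\cS_\xi(M)\subset\cT_\tau$, contrary to hypothesis. Therefore $\bigcap_kB_{k,\varnothing}$ is contained in the null set $\bigcup_HZ_H$.
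\end{proof}

\begin{proof}[Proof of Theorem \ref{ramsey}] By Lemma \ref{roots}, there is $k_0$ with $\PP(\bigcap_{k\leqslant k_0}B_{k,\varnothing})<\ee/2$. Let $\cG=\bigcup_{k\leqslant k_0}\cG_k$ and $\delta_i=\ee2^{-i-2}$.

Suppose $J_1,\ldots,J_{i-1}$ have been chosen. Let $H_i$ be the set of $(k,s)\in\Lambda$ with $k\leqslant k_0$ and $s\subset J_1\cup\ldots\cup J_{i-1}$. Let $(w_n^i)_n$ be an $(H_i,\delta_i/2)$-weight, and put $u=\Lim w_n^i$ and $C=\sup_n\|w_n^i-u\|_2$. For any $m$, we can successively choose $m$ indices $n$, all as large as we please, so that the pairwise inner products of the corresponding $w_n^i-u$ have modulus at most $1/m$. The average of these $m$ functions has squared norm at most $(C^2+1)/m$. Thus there is a non-empty $J_i\in\cS_1$, beyond the previous sets, such that
$$W_i=\frac1{|J_i|}\sum_{n\in J_i}w_n^i\quad\text{satisfies}\quad\|W_i-1\|_1<\delta_i.$$

For $n\in J_i$, let $p_{i,n}=w_n^i/(|J_i|W_i)$ where $W_i>0$, and $p_{i,n}=1/|J_i|$ elsewhere. On an extension of $\Omega'$, choose $\nu_i\in J_i$ whose conditional distribution, given the point of $\Omega'$, is $(p_{i,n})_{n\in J_i}$. We have
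$$\sum_{n\in J_i}\Bigl|p_{i,n}-\frac{w_n^i}{|J_i|}\Bigr|=|1-W_i|\quad\text{and}\quad\EE\sum_{n\in J_i}\frac{|\EE(w_n^i\mid\Sigma)-1|}{|J_i|}=1-\EE W_i,$$
the second equality by (a). Since $\PP(\nu_i=n\mid\Sigma)=\EE(p_{i,n}\mid\Sigma)$, the quantity in (i) is less than $2\delta_i<\ee$.

Next, $\PP(W_i=0)<\delta_i$. So outside an event of probability less than $\ee$, we have $w^i_{\nu_i}>0$ for all $i$, and $B_{k,\varnothing}$ fails for some $k\leqslant k_0$. Fix such a point and such a $k$. Suppose a finite set $s\subset\{\nu_1,\nu_2,\ldots\}$ is not in $\cG$, and let $s'$ be its shortest initial segment which is not in $\cG_k$. By (b), the point lies in no $\Delta_{\lambda,\nu_i}$ with $\lambda\in H_i$. Induction along the initial segments of $s'$ now shows that $B_{k,s'}$ fails. This means that $s'\notin\cT_\tau$, and hence $s\notin\cT_\tau$. This proves (ii).
\end{proof}

\section{Theorem \ref{main2} and Corollary \ref{komlos}}

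Throughout this section, $1\leqslant\xi<\omega_1$ and $T:X\to Y$ is an operator in $\SM^\xi$ with $\|T\|\leqslant1$. The essential case is that of uniformly bounded functions.

\begin{proposition} If $f_n:\Omega\to B_X$ are strongly measurable, then $(Tf_n)$ is not an $\ell_1^{1+\xi}$-spreading model in $L_1(Y)$.
\label{bounded}
\end{proposition}

\begin{proof} Suppose it is, and put $y_n=Tf_n$. By Remark \ref{change}, we may assume that $(y_n)$ satisfies \eqref{lower} in $L_1(Y)$ on $\cF=\cS_\xi[\cA_2[\cS_1]]$, with constant $c$. Fix $0<\eta<c/8$ and a finite $\eta$-net $Q$ of the closed unit disk. Call $(a,b)\in Q^2$ \emph{distant} if $|a-b|\geqslant8\eta$.

Let $\cT_\tau$ consist of $\varnothing$ and those sets $\{n_1<\ldots<n_l\}$ for which there exist $y^*\in B_{Y^*}$ and a distant pair $(a,b)$ with
$$|y^*(y_{n_j}(\tau))-a|\leqslant\eta\ \text{ for odd }j,\qquad|y^*(y_{n_j}(\tau))-b|\leqslant\eta\ \text{ for even }j.$$
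By weak$^*$ compactness, this is a closed condition on $(y_{n_j}(\tau))_{j\leqslant l}\in Y^l$. Hence $(\cT_\tau)$ is a random tree.

\begin{claim} There are no $\tau$ and $M$ with $\cS_\xi(M)\subset\cT_\tau$.\end{claim}

Otherwise, by Proposition \ref{reg}(iv), we may replace $M$ by a subset so that $\cS_\xi[\cA_3](M)\subset\cT_\tau$. Let $z_i=y_{M(3i-1)}(\tau)-y_{M(3i)}(\tau)$. Fix $E\in\cS_\xi$ and scalars $(c_i)_{i\in E}$. By considering real or imaginary parts, choose signs $\sigma_i=\pm1$ with $|\sum\sigma_ic_i|\geqslant\frac12\sum|c_i|$. Form a set $s$ from the integers $M(3i-1),M(3i)$, $i\in E$, inserting $M(3i-2)$ where necessary so that $M(3i-1)$ occupies an odd place in $s$ exactly when $\sigma_i=1$. Then $s\in\cS_\xi[\cA_3](M)\subset\cT_\tau$. If $y^*$ and $(a,b)$ witness this, then $|y^*(z_i)-\sigma_i(a-b)|\leqslant2\eta$ for $i\in E$. Therefore
$$\Bigl\|\sum_{i\in E}c_iz_i\Bigr\|\geqslant|a-b|\Bigl|\sum_{i\in E}\sigma_ic_i\Bigr|-2\eta\sum_{i\in E}|c_i|\geqslant2\eta\sum_{i\in E}|c_i|.$$
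Since $z_i\in2TB_X$, this contradicts $T\in\SM^\xi$ and proves the claim.

Let $\cG$, $J_i$, and $\nu_i$ be given by Theorem \ref{ramsey} with $\ee=\eta$, and let $L(i)=\max J_{2i}$. By Proposition \ref{reg}(iii) and Theorem \ref{averages}(i), there is a probability measure $\alpha$ with support $E\in\cS_\xi$ such that $\alpha(G)<\eta/|Q|^2$ for all $G\in\cG(L^{-1})$. Consider the random vector
$$V=\sum_{i\in E}\alpha_i\bigl(y_{\nu_{2i-1}}(\tau)-y_{\nu_{2i}}(\tau)\bigr).$$

Fix a point outside the exceptional event of Theorem \ref{ramsey}(ii), and fix $y^*\in B_{Y^*}$. For $i\in E$, choose $a_i,b_i\in Q$ within $\eta$ of $y^*(y_{\nu_{2i-1}}(\tau))$ and $y^*(y_{\nu_{2i}}(\tau))$, respectively. The indices for which $(a_i,b_i)$ is not distant contribute at most $10\eta$ to $|y^*(V)|$. For a distant pair $(a,b)$, let $G=\{i\in E:(a_i,b_i)=(a,b)\}$. The set $\bigcup_{i\in G}\{\nu_{2i-1},\nu_{2i}\}$ lies in $\cT_\tau$, and hence in $\cG$. Since $L(G)$ is a spread of one of its subsets, $G\in\cG(L^{-1})$. The distant pairs therefore contribute at most $2\eta$ in total, and $\|V\|\leqslant12\eta$ at our point. As $\|V\|\leqslant2$ everywhere, $\EE\|V\|\leqslant14\eta$.

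By Theorem \ref{ramsey}(i), $\EE(V\mid\Sigma)$ is within $2\eta$, in the norm of $L_1(Y)$, of
$$g=\sum_{i\in E}\alpha_i\Bigl(\frac1{|J_{2i-1}|}\sum_{n\in J_{2i-1}}y_n-\frac1{|J_{2i}|}\sum_{n\in J_{2i}}y_n\Bigr).$$
Thus $\|g\|_1\leqslant16\eta<2c$. On the other hand, $\min J_{2i-1}\geqslant i$, so $\bigcup_{i\in E}(J_{2i-1}\cup J_{2i})\in\cF$. The moduli of the coefficients of $g$ sum to $2$, whence $\|g\|_1\geqslant2c$, a contradiction.
\end{proof}

\begin{corollary} If $1\leqslant p<\infty$ and $g_n\in L_p(X)$ are such that $(\|g_n(\cdot)\|^p)$ is uniformly integrable, then $(Tg_n)$ is not an $\ell_1^{1+\xi}$-spreading model in $L_p(Y)$.
\label{ui}
\end{corollary}

\begin{proof} Suppose it is, with constant $c$. Choose $R$ so that $f_n=g_n1_{\{\|g_n\|\leqslant R\}}$ satisfies $\|f_n-g_n\|_p\leqslant c/2$ for all $n$. If $E\in\cS_{1+\xi}$, $\sum_{n\in E}|a_n|=1$, and $h=\sum_{n\in E}a_nTf_n$, then $(c/2)^p\leqslant\|h\|_p^p\leqslant R^{p-1}\|h\|_1$. This contradicts Proposition \ref{bounded} for the functions $f_n/R$.
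\end{proof}

We recall the subsequence splitting lemma (see \cite[Section 5.2]{AK}), applied to the scalar functions $\|f_n(\cdot)\|^p$. Every bounded sequence $(f_n)$ in $L_p(X)$, $1\leqslant p<\infty$, has a subsequence along which $f_n=g_n+h_n$, where $(\|g_n(\cdot)\|^p)$ is uniformly integrable and $h_n=f_n1_{A_n}$ for pairwise disjoint sets $A_n$.

\begin{proof}[Proof of Theorem \ref{main2}] Suppose that $\|f_n\|_p\leqslant1$ and that $(Tf_n)$ is an $\ell_1^{1+\xi}$-spreading model with constant $c$. Fix $r\in\nn$ with $r^{1/p-1}\leqslant c/2$. After passing to a subsequence, we may assume that $f_n=g_n+h_n$ as above and, by Remark \ref{change}, that $(Tf_n)$ satisfies \eqref{lower} on $\cS_{1+\xi}[\cA_r]$. Let $f_n',g_n',h_n'$ be the averages of $f_j,g_j,h_j$ over $r(n-1)<j\leqslant rn$. Then $(Tf_n')$ is an $\ell_1^{1+\xi}$-spreading model with constant $c$, and $\|h_n'\|_p\leqslant c/2$. Hence $(Tg_n')$ is an $\ell_1^{1+\xi}$-spreading model. By convexity, $(\|g_n'(\cdot)\|^p)$ is uniformly integrable, and we have contradicted Corollary \ref{ui}.

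If $T$ is weakly compact, it factors through a reflexive space $Z$ \cite{DFJP}. The induced operator then factors through the reflexive space $L_p(Z)$, and so is weakly compact.
\end{proof}

\begin{proof}[Proof of Corollary \ref{komlos}] Choose $L\in[\nn]$ along which $f_i=g_i+h_i$ as in the splitting lemma with $p=1$. Since $X$ is reflexive, uniformly integrable subsets of $L_1(X)$ are relatively weakly compact \cite[Theorem IV.2.1]{DU}. We may thus assume that $(g_i)_{i\in L}$ converges weakly to some $f$. By Corollary \ref{ui} for the identity of $X$, no subsequence of $(g_i-f)_{i\in L}$ is an $\ell_1^{1+\xi}$-spreading model. Let $M\in[L]$ be given by Theorem \ref{averages}(ii). For $N\in[M]$, the $L_1(X)$ norms of $\sum_i\mathbb{S}^{1+\xi}_{N,n}(i)g_i-f$ are summable in $n$, so these functions tend to zero almost everywhere. At each point at most one $h_i$ is non-zero, so $\sum_i\mathbb{S}^{1+\xi}_{N,n}(i)h_i$ is eventually zero there.
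\end{proof}

\section{Examples}\label{examples}

We fix $k\in\nn$ and prove Theorem \ref{main3}. Our space is a variant of Baernstein's \cite{Ba}. The idea of admitting only those Schreier sets which satisfy a separation condition goes back to Schachermayer \cite{Sch}; compare also \cite{LRT}.

Let $\mathbb{T}=\rr/\mathbb{Z}$, with its usual distance $d$. For $n\in\nn$, let $q_n=2^{n+1}+1$, and let $Z_n$ be the subgroup of $\mathbb{T}$ of order $q_n$. Put $\Gamma=\{(n,u):n\in\nn,\ u\in Z_n\}$. We call $n$ the \emph{level} and $u$ the \emph{position} of $(n,u)$. For $A,B\subset\Gamma$, $A<B$ means that all levels in $A$ are smaller than all levels in $B$. For non-empty $B$, let $m(B)$ be the smallest level in $B$.

A non-empty set $B\subset\Gamma$ is \emph{separated} if $|B|\leqslant m(B)$ and the positions of any two distinct members of $B$ are at distance at least $2^{-m(B)}$. A set is \emph{admissible} if it is a union of separated sets $B_1<\ldots<B_l$ with $\{m(B_i):i\leqslant l\}\in\cS_{k-1}$. Singletons are separated, separated sets are admissible, and both classes are closed under non-empty subsets.

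For finitely supported $x:\Gamma\to\mathbb{C}$, write $|x|(A)=\sum_{\gamma\in A}|x(\gamma)|$ and
$$\|x\|=\sup\Bigl\{\Bigl(\sum_{i=1}^l|x|(A_i)^2\Bigr)^{1/2}:l\in\nn,\ A_1<\ldots<A_l\text{ admissible}\Bigr\}.$$
Let $X$ be the completion. The unit vectors form a normalized, $1$-unconditional basis of $X$, and we regard $X$ as a subspace of $\mathbb{C}^\Gamma$.

\begin{proposition} The space $X$ is $k$-Banach-Saks.
\label{endpoint}
\end{proposition}

\begin{proof} Suppose $X$ contains an $\ell_1^k$-spreading model $(y_n)$. We may assume that $(y_n)$ converges coordinatewise and, by Remark \ref{change}, that it satisfies \eqref{lower} on $\cS_k[\cA_2]$. Then $(y_{2n}-y_{2n-1})$ is a coordinatewise null $\ell_1^k$-spreading model. Passing to a subsequence, perturbing, and scaling, we obtain an $\ell_1^k$-spreading model $(x_j)\subset B_X$ of finitely supported vectors with $\supp x_1<\supp x_2<\ldots$.

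Let $L(j)$ be the largest level in $\supp x_j$, let $L(0)=0$, and let $I_j=(L(j-1),L(j)]$. Give $\mathbb{T}\times[0,1]$ the maximum metric, and consider its non-empty, finite subsets
$$K_j=\{(u,|x_j(n,u)|):(n,u)\in\supp x_j\}.$$
Some subsequence of $(K_j)$ converges in the Hausdorff metric $d_H$. Thinning it out recursively and relabeling, we may assume that
\begin{equation}\label{hausdorff}
d_H(K_{i+1},K_j)\leqslant2^{-L(i)-2}\qquad\text{whenever }j>i.
\end{equation}

\begin{claim} If $B$ is separated, then $\sum_j|x_j|(B)\leqslant3$.\end{claim}

Let $m=m(B)\in I_i$. The vectors $x_j$, $j<i$, vanish on $B$, and $|x_i|(B)\leqslant1$. Suppose $\gamma\in B\cap\supp x_j$ with $j>i$. By \eqref{hausdorff}, there is $\gamma'\in\supp x_{i+1}$ whose position is within $2^{-m-2}$ of that of $\gamma$, and for which $|x_j(\gamma)|\leqslant|x_{i+1}(\gamma')|+2^{-m-2}$. Distinct points $\gamma$ give points $\gamma'$ whose positions are at least $2^{-m-1}$ apart. There are at most $m$ of them, and their levels are at least $m+1$. The set $B'$ of all $\gamma'$ is therefore separated or empty, and
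$$\sum_{j>i}|x_j|(B)\leqslant|x_{i+1}|(B')+m2^{-m-2}\leqslant2.$$
This proves the claim.

Fix $\ee>0$ and an integer $r\geqslant1+3/\ee$. The family $\cG=\cS_{k-1}[\cA_r](L^{-1})$ is regular, contains the singletons, and has rank $r\omega^{k-1}+1<\omega^k$.

\begin{claim} If $A$ is admissible, then $G=\{j:|x_j|(A)\geqslant\ee\}\in\cG$.\end{claim}

Write $A=B_1\cup\ldots\cup B_l$ as in the definition. For $j\in G$, let $i(j)$ be the largest $i$ with $m(B_i)\leqslant L(j)$. Fix $i$ and consider those $j\in G$ with $i(j)=i$. At most one of them has $m(B_i)\in I_j$. For the others, $m(B_i)\leqslant L(j-1)$, so $B_i$ is the only one of the sets $B_1,\ldots,B_l$ which meets $\supp x_j$, and $|x_j|(B_i)\geqslant\ee$. By the previous claim, there are at most $3/\ee$ such $j$. Thus the sets $\{L(j):j\in G,\ i(j)=i\}$ have at most $r$ members each. They are successive, and the members of the $i^{th}$ one are at least $m(B_i)$. Hence $L(G)\in\cS_{k-1}[\cA_r]$, as claimed.

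By Theorem \ref{averages}(i), there is a probability measure $\alpha$ with support in $\cS_k$ such that $\alpha(G)<\ee$ for all $G\in\cG$. Let $x=\sum\alpha_jx_j$. Then $|x|(A)\leqslant2\ee$ for every admissible $A$, and $\alpha_j<\ee$ for every $j$.

Let $A_1<\ldots<A_l$ be admissible. Those $A_i$ whose levels lie in a single interval $I_j$ contribute at most $\sum_j\alpha_j^2\|x_j\|^2\leqslant\ee$ to $\sum_i|x|(A_i)^2$. Each $\supp x_j$ meets at most two of the remaining sets. For these sets we thus have $\sum|x|(A_i)\leqslant2$, and so $\sum|x|(A_i)^2\leqslant4\ee$. It follows that $\|x\|^2\leqslant5\ee$. Since $\ee$ was arbitrary, this contradicts the choice of $(x_j)$.

We have shown that $X$ contains no $\ell_1^k$-spreading model, and in particular no copy of $\ell_1$. If $\supp z_1<\ldots<\supp z_l$, the definition of the norm gives $\|\sum z_j\|^2\geqslant\sum\|z_j\|^2$, so $X$ contains no copy of $c_0$. Having an unconditional basis, $X$ is reflexive by James's theorem.
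\end{proof}

We next define the couple. Every function on $Z_n$ is the restriction of a unique trigonometric polynomial $P(u)=\sum_{|l|\leqslant2^n}\widehat P(l)e^{2\pi ilu}$. For $z\in\mathbb{C}$, define $D^z:\mathbb{C}^\Gamma\to\mathbb{C}^\Gamma$ level by level, multiplying the coefficient $\widehat P(l)$ on level $n$ by $e^{-2\pi nlz}$. Then $D^zD^w=D^{z+w}$, and for real $t$, $D^{it}$ replaces $P(u)$ by $P(u-nt)$ on level $n$. For finitely supported $y$, let $\langle x,y\rangle=\sum_\gamma x(\gamma)y(\gamma)$. Since $\sum_{u\in Z_n}P(u)R(u)=q_n\sum_l\widehat P(l)\widehat R(-l)$, we have
\begin{equation}\label{transpose}
\langle D^{-z}x,y\rangle=\langle x,D^zy\rangle.
\end{equation}
Let
$$X_0=X,\qquad X_1=D^1X,\qquad\|D^1x\|_{X_1}=\|x\|.$$
These spaces are isometric. They embed continuously into $\mathbb{C}^\Gamma$ with the product topology, and so form a Banach couple.

Let $v_n$ be the vector supported on level $n$ and given there by the Fej\'er kernel
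$$\kappa_n(u)=\Bigl(\frac{\sin((2^n+1)\pi u)}{(2^n+1)\sin\pi u}\Bigr)^2.$$
This polynomial has degree $2^n$, $\kappa_n(0)=1$, and $0\leqslant\kappa_n(u)\leqslant\min\{1,(q_nd(u,0))^{-2}\}$. For finitely supported $y$, let $\|y\|_*=\sup_{x\in B_X}|\langle x,y\rangle|$. This is a lattice norm, and $\|1_A\|_*\leqslant1$ for admissible $A$.

\begin{lemma} There is a constant $C$ such that $\|D^{it}v_n\|\leqslant C$ for all $n\in\nn$ and $t\in\rr$, and such that for all $F\in\cS_{k-1}[\cS_1]$,
$$\int_0^1\Bigl\|\sum_{n\in F}D^{it}v_n\Bigr\|_*dt\leqslant C.$$
\label{rotate}
\end{lemma}

\begin{proof} For $r\in\mathbb{Z}$, let $b_r=9/(1+|r|)^2$, and let $\gamma_{n,r}(t)$ be the point of level $n$ with position $(\lfloor q_nnt\rfloor+r)/q_n$. The points $\gamma_{n,r}(t)$, $|r|\leqslant2^n$, exhaust level $n$. For these $r$, the position of $\gamma_{n,r}(t)$ is at distance at least $(|r|-1)/q_n$ from $nt$, and therefore
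$$0\leqslant(D^{it}v_n)(\gamma_{n,r}(t))\leqslant b_r.$$
This gives $\|D^{it}v_n\|\leqslant\sum_rb_r$. With $A_r(t)=\{\gamma_{n,r}(t):n\in F\}$, it also gives
$$\Bigl\|\sum_{n\in F}D^{it}v_n\Bigr\|_*\leqslant\sum_{r\in\mathbb{Z}}b_r\|1_{A_r(t)}\|_*.$$

Fix $r$, and write $F$ as a union of non-empty sets $F_1<\ldots<F_l$, where $m_j=\min F_j\geqslant|F_j|$ and $\{m_1,\ldots,m_l\}\in\cS_{k-1}$. For distinct $n,n'\in F_j$, the positions of $\gamma_{n,r}(t)$ and $\gamma_{n',r}(t)$ differ by
$$(n-n')t+\frac r{q_n}-\frac r{q_{n'}},$$
up to an error of at most $2^{-m_j}$. As $t$ ranges over $[0,1]$, the displayed quantity is uniformly distributed on $\mathbb{T}$. So the two positions are closer than $2^{-m_j}$ only on a set of measure at most $4\cdot2^{-m_j}$. Consequently, $\{\gamma_{n,r}(t):n\in F_j\}$ is separated except on a set of measure at most $2m_j^22^{-m_j}$.

For each $t$, the union of those of these $l$ sets which are separated is admissible or empty. Covering the rest of $A_r(t)$ by singletons, we obtain
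$$\int_0^1\|1_{A_r(t)}\|_*\,dt\leqslant1+\sum_{m=1}^\infty2m^32^{-m}.$$
This bound is independent of $r$ and $F$. Multiplying by $b_r$ and summing proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}] The endpoint spaces are $k$-Banach-Saks by Proposition \ref{endpoint}. Fix $0<\theta<1$ and let $x_n=D^\theta v_n$. The function $z\mapsto D^zv_n$ lies in $\mathscr{H}(X_0,X_1)$, and $\|D^{j+it}v_n\|_{X_j}=\|D^{it}v_n\|\leqslant C$ for $j=0,1$. Hence $\|x_n\|_\theta\leqslant C$.

Fix $F\in\cS_{k-1}[\cS_1]$ and scalars $(a_n)_{n\in F}$. Choose unimodular $\sigma_n$ with $\sigma_na_n=|a_n|$, and put $y=\sum_{n\in F}\sigma_nv_n$. The function
$$\Phi(t)=\|D^{it}y\|_*=\Bigl\|\sum_{n\in F}D^{it}v_n\Bigr\|_*$$
has period $1$. Let $f\in\mathscr{H}(X_0,X_1)$ be any function with $f(\theta)=\sum_{n\in F}a_nx_n$, and define
$$h(z)=\langle D^{-z}f(z),y\rangle.$$
Only finitely many coordinates of $f$ are involved, so $h$ is bounded and continuous on the strip and analytic in its interior. We have
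$$h(\theta)=\sum_{n\in F}|a_n|\langle v_n,v_n\rangle\geqslant\sum_{n\in F}|a_n|.$$
For $j=0,1$, the vector $D^{-j}f(j+it)$ lies in $X$ and has norm at most $\|f\|$. By \eqref{transpose},
$$|h(j+it)|=|\langle D^{-j}f(j+it),D^{it}y\rangle|\leqslant\|f\|\,\Phi(t).$$
Applying \eqref{calderon} to the couple $(\mathbb{C},\mathbb{C})$, and then \eqref{periodic} and Lemma \ref{rotate}, we find that $|h(\theta)|\leqslant C_\theta C\|f\|$. Taking the infimum over $f$ gives the first of the inequalities
$$\frac1{C_\theta C}\sum_{n\in F}|a_n|\leqslant\Bigl\|\sum_{n\in F}a_nx_n\Bigr\|_\theta\leqslant C_\theta\int_0^1\Bigl\|\sum_{n\in F}a_nD^{it}v_n\Bigr\|\,dt.$$
The second follows from \eqref{calderon} and \eqref{periodic}, applied to $z\mapsto\sum_{n\in F}a_nD^zv_n$.

Thus the bounded sequence $(x_n)$ in $[X_0,X_1]_\theta$ satisfies \eqref{lower} on $\cS_{k-1}[\cS_1]$. So does the bounded sequence of functions $t\mapsto D^{it}v_n$ in $L_p([0,1];X_0)$. Since $\cS_{k-1}[\cS_1]$ has rank $\omega^k+1$, Remark \ref{change} shows that each of these sequences has a subsequence which is an $\ell_1^k$-spreading model.
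\end{proof}

\end{document}
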